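# Blocking total dominating sets with several edge contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many edge contractions are needed to lower the total domination number of a graph by $d$. Galby, Mann and Ries classified the case of one contraction and $d=1$ on $H$-free graphs. We extend their dichotomy to every fixed $d$, with the number of contractions part of the input. We also obtain the dichotomy for at most two contractions and $d=1$, the only other nontrivial budget for that threshold. This problem is polynomial-time solvable if $H$ is an induced subgraph of some $P_8+tP_3$, and coNP-hard otherwise.

## 1 Introduction

A *blocker problem* asks whether at most $k$ operations of a given kind can lower a graph parameter by a threshold $d$. For edge contractions, general thresholds have been studied for the chromatic, clique and independence numbers [1, 12] and for transversal parameters [10]. For domination parameters, the known classifications on $H$-free graphs concern $d=1$. They cover domination [5, 7], total domination [3, 6] and semitotal domination [3, 4]. This paper treats total domination with larger budgets and thresholds.

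A *total dominating set* (*TD set*) of $G$ is a vertex set containing a neighbour of every vertex. Its minimum size is $\gamma_t(G)$. *Contracting* an edge identifies its ends and discards loops and parallel edges. Let $ct_d(G)$ be the least number of contractions turning $G$ into a graph $G'$ on at least two vertices with $\gamma_t(G')\le\gamma_t(G)-d$, or $\infty$ if this is impossible.

> **$(k,d)$-Edge Contraction($\gamma_t$)**, or **EC$(k,d)$** for short
>
> *Instance:* A connected graph $G$ on at least two vertices.
>
> *Question:* Is $ct_d(G)\le k$?

Huang and Xu [9] proved that $ct_1(G)\le3$ whenever $\gamma_t(G)\ge3$. For $d=1$, therefore, only $k=1$ and $k=2$ are of interest. Galby, Mann and Ries settled the first case. We write $\subseteq_i$ for the induced subgraph relation.

**Theorem 1 ([6]).** *On $H$-free graphs, EC$(1,1)$ is polynomial-time solvable if $H\subseteq_i P_5+tK_1$ or $H\subseteq_i P_4+tP_3$ for some $t$. Otherwise it is NP-hard or coNP-hard.*

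Galby [3] later showed that deciding whether $ct_1(G)$ is *exactly* two obeys the same dichotomy. For *at most* two contractions she obtained partial results, including the following.

**Theorem 2 ([3]).** *EC$(2,1)$ is coNP-hard. It is polynomial-time solvable on $(P_6+tP_3)$-free graphs for every fixed $t$.*

Our main result extends Theorem 1 to all thresholds and completes the classification for $d=1$.

**Theorem 3.** *Fix a graph $H$ and an integer $d\ge1$. The following hold on $H$-free graphs.*

*(a) If $H\subseteq_i P_5+tK_1$ or $H\subseteq_i P_4+tP_3$ for some $t$, then $ct_d$ can be computed in polynomial time. Otherwise even EC$(d,d)$ is NP-hard or coNP-hard.*

*(b) If $H\subseteq_i P_8+tP_3$ for some $t$, then EC$(2,1)$ is polynomial-time solvable. Otherwise it is coNP-hard.*

To our knowledge, part (a) is new for every $d\ge2$, as is the algorithm in part (b) beyond the classes of Theorem 2. We claim no priority for the hardness half of (b), which may overlap with the reductions in [3]. On $n$-vertex $(P_4+tP_3)$-free graphs our algorithm takes time $n^{O(d+t^2)}$, whereas the algorithm of [6] for $d=1$ enumerates sets of size $\Theta(t^4)$.

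Section 2 expresses $ct_d$ in terms of TD sets. Sections 3 and 4 contain the reductions and the algorithms. Section 5 derives Theorem 3, and Section 6 lists remaining questions.

## 2 Preliminaries

Graphs are finite and simple. Input graphs are connected and have $n\ge2$ vertices. We write $P_r$ for the path on $r$ vertices, $+$ for disjoint union, and $[r]=\{1,\dots,r\}$. A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$.

For a vertex set $S$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$, and let $N[S]=S\cup N(S)$. An edge is identified with the set of its ends. Two sets are *anticomplete* if no edge joins them. We say that $S$ *dominates* $T$ if every vertex of $T$, including those in $S$, has a neighbour in $S$.

A connected $P_4$-free graph on at least two vertices has a disconnected complement [13]. Hence each of its vertices lies in an edge that dominates the graph.

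Let $\kappa(S)$ be the number of components of $G[S]$. The *excess* of $S$ is $|S|-2\kappa(S)$. Every component of a TD set has at least two vertices, and so contributes a nonnegative amount to the excess. The next lemma extends the characterisations given in [9] for $d=1$.

**Lemma 4.** *We have $ct_d(G)\le k$ if and only if $G$ has a TD set $D$ with*
$$|D|\le\gamma_t(G)+k-d\qquad\text{and}\qquad 2\kappa(D)\le\gamma_t(G)-d.$$
*In particular $ct_d(G)\ge d$, with equality if and only if some minimum TD set has excess at least $d$.*

*Proof.* Suppose $D$ exists. Contracting an edge in a component of $D$ with at least three vertices leaves a TD set with one vertex fewer and the same number of components. So at most $k$ contractions give a TD set of size $\max\{|D|-k,2\kappa(D)\}\le\gamma_t(G)-d$.

Conversely, let $D'$ be a TD set of the graph obtained by contracting $xy$ to a vertex $z$. If $z\in D'$, replace $z$ by $x$ and $y$. Otherwise one of $x,y$ has a neighbour in $D'$, and we add that end to $D'$. This gives a TD set of the uncontracted graph with one more vertex and no more components. Now start from a minimum TD set of the final graph, which has at most $(\gamma_t(G)-d)/2$ components, and undo the contractions one by one. ∎

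**Lemma 5.** *If $\gamma_t(G)\le d+1$ then $ct_d(G)=\infty$. Otherwise $ct_d(G)\le d+2\lceil d/2\rceil$. In time $n^{O(p+d)}$ one can test whether $\gamma_t(G)\le p$ and, if so, compute $ct_d(G)$.*

*Proof.* The first statement is clear. The closed neighbourhoods of the components of a TD set cover the connected graph $G$. If there are several components, then two of these neighbourhoods meet or are joined by an edge. Adding at most two vertices therefore lowers the number of components.

Starting from a minimum TD set, do this $\lceil d/2\rceil$ times or until the set is connected. Lemma 4 gives the bound. To compute $ct_d(G)$, it then suffices to inspect all sets of size at most $p+d+1$. ∎

## 3 Hardness results

We begin with forbidden linear forests. The first construction below is that of [6, Theorem 4], which works for every threshold.

**Theorem 6.** *For every $d\ge1$, EC$(d,d)$ is NP-hard on $\{P_6,P_5+P_2\}$-free graphs and on $2P_4$-free graphs.*

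*Proof.* Let $\gamma(F)$ be the least size of a set meeting every closed neighbourhood of a graph $F$. Deciding whether $\gamma(F)\le\ell$ is NP-hard [8]. By adding isolated vertices and increasing $\ell$, we may assume that $\ell$ is even and that $\gamma(F),\ell\ge d+2$. To *link* two copies of $V(F)$ is to join $v$ in one copy to $w$ in the other whenever $w\in N_F[v]$.

*First construction.* Take copies $V_0,\dots,V_\ell$ of $V(F)$, where $V_0$ is a clique and the others are independent. For $i\in[\ell]$, link $V_i$ to $V_0$ and add a vertex $x_i$ adjacent to all of $V_0\cup V_i$. Add the edges $x_1x_2,x_3x_4,\dots,x_{\ell-1}x_\ell$.

Deleting $V_0$ leaves disjoint double stars, so every induced $P_5$ meets $V_0$. The non-neighbours of any vertex of $V_0$ form an independent set. Thus the graph is $\{P_6,P_5+P_2\}$-free.

The $x_i$ form a TD set of excess $0$. A TD set missing some $x_i$ dominates $V_i$ from $V_0$, so it has at least $\gamma(F)$ vertices. If $\gamma(F)>\ell$, the $x_i$ therefore form the only minimum TD set. If $\gamma(F)\le\ell$, there is a minimum TD set of size $\gamma(F)$ inside $V_0$, and its excess is at least $d$. Lemma 4 completes the reduction.

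*Second construction.* Take copies $A_1,\dots,A_\ell,B_1,\dots,B_\ell$ of $V(F)$. Make $A=\bigcup A_i$ a clique and link every $A_i$ to every $B_j$. For each $i$, add an edge $u_iv_i$, join $u_i$ to all of $A_i$, and join $v_i$ to all of $B_i$. Deleting the clique $A$ leaves disjoint stars, so the graph is $2P_4$-free.

The $2\ell$ sets $N(u_i),N(v_i)$ partition the vertices. Hence $\gamma_t=2\ell$, and a minimum TD set $D$ meets each of these sets once.

If $\gamma(F)\le\ell$, choose vertices $a_i\in A_i$ that together dominate every $B_j$. Then $\{a_i,u_i:i\in[\ell]\}$ is a connected minimum TD set, of excess at least $d$. If $\gamma(F)>\ell$, then $D\cap A$ dominates no $B_i$. So $D$ contains every $v_i$, avoids $A$, and has excess $0$. ∎

**Theorem 7.** *EC$(2,1)$ is coNP-hard on $2P_4$-free graphs.*

*Proof.* We reduce from the following NP-hard problem [11]. Given clauses, each a set of three variables, is there a $0/1$ assignment that is non-constant on every clause? We may assume that every variable occurs in a clause. Construct a connected graph $G$ as follows.

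- For each variable $x$, take a star with centre $u_x$ and leaves $x^0,x^1,v_x$.
- For each clause $C$, take a star with centre $u_C$ whose leaves are the six non-constant maps $f\colon C\to\{0,1\}$.
- For $x\in C$ and $\varepsilon\in\{0,1\}$, add a *connector* $w(C,x,\varepsilon)$. Join it to $x^\varepsilon$ and to the leaves $f$ of $u_C$ with $f(x)\ne\varepsilon$.
- Call $w(C,x,0)$ and $w(C,x,1)$ *mates*. Join any two connectors that are not mates.

Suppose that paths $Q_0,Q_1$ induce a $2P_4$. Each contains a connector. Hence each contains exactly one and these are mates, say $w(C,x,\varepsilon)\in Q_\varepsilon$. The remaining vertices lie in the stars of $x$ and $C$.

Every leaf of $u_C$ is adjacent to one of these two mates, so any such leaf in $Q_\varepsilon$ is adjacent to $w(C,x,\varepsilon)$. It follows that $x^\varepsilon\in Q_\varepsilon$, since otherwise $Q_\varepsilon$ would be complete bipartite. Neither path can then contain $u_x$, and so neither contains $v_x$. The connector of each path has a non-neighbour on that path, which can only be $u_C$. Thus both paths contain $u_C$, a contradiction.

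Let $m$ be the number of stars. The *region* of a variable is its star, and the region of a clause is its star together with its six connectors. A TD set contains a leaf of every star and contains every $u_x$. If it omits $u_C$, then connectors of $C$ must dominate the leaves of $u_C$. One connector cannot do this, and two can only if they are mates. So a TD set has at least two vertices in each region, with equality only for a centre and a leaf.

Leaves $x^\varepsilon$ and $f$ together dominate both mates for $(C,x)$ exactly when $f(x)=\varepsilon$. Hence $\gamma_t(G)=2m$ if and only if the instance is satisfiable.

Suppose it is unsatisfiable. Take all centres and one leaf of each star, including $x^0$ and a leaf $f$ of $u_C$ with $f(x)=0$ for one fixed pair $x\in C$. Adding $w(C,x,0)$ gives a TD set. Thus $\gamma_t(G)=2m+1$ is odd, and $ct_1(G)=1$ by Lemma 4.

Suppose it is satisfiable, and let $D$ be a TD set with $|D|\le2m+1$. If $D$ contains no connector, then $\kappa(D)\ge m$. Otherwise it contains some $w(C,x,\varepsilon)$. It then has three vertices in the region of $C$ and two in every other region. So $D$ has exactly one leaf in each star, and its only other possible connector is the mate of $w(C,x,\varepsilon)$.

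Both mates must be dominated by the chosen leaves of $u_x$ and $u_C$, and each of these leaves is adjacent to at most one mate. Every connector of $D$ therefore has degree one in $G[D]$, and again $\kappa(D)\ge m$. By Lemma 4, $ct_1(G)>2$. ∎

The remaining reductions share a starting point. A *system* consists of a set of *values*, a partition of this set into $m$ *blocks*, and a family of sets of values called *clauses*. Its *incidence graph* joins each value to its block and to the clauses containing it. A *cover* is a set of values meeting every block and every clause.

The system is *exact* if it has a cover of size $m$ and every such cover meets each clause exactly once. It is *$d$-deficient* if every cover has at least $m+d$ values.

**Lemma 8.** *Fix $d,g\ge1$. Given a system that is exact or $d$-deficient, it is NP-hard to decide whether it is exact. This holds even if the incidence graph is connected and has no cycle of length at most $g$, all clauses have size two or three, and a value in a clause of size three lies in no other clause.*

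*Proof.* 3-Dimensional Matching is NP-complete when every element lies in two or three triples [2]. Take $d$ disjoint copies of an instance with $q$ elements in each coordinate. The values are the triples. The triples through an element form a block if the element is in the first coordinate, and a clause otherwise. To make the system connected, add a dummy value $x_B$ to each of these blocks $B$, a new block $\{x^*\}$, and the clauses $\{x^*,x_B\}$.

Suppose a cover uses only $q$ values from the blocks of one copy. These must meet the $2q$ original clauses of that copy, so they are triples forming a perfect matching. The system is thus exact if a perfect matching exists, and $d$-deficient otherwise.

To *stretch* an incidence $x\in C$, add a block $\{y,\bar y\}$, replace $x$ by $y$ in $C$, and add the clause $\{x,\bar y\}$. This subdivides an edge of the incidence graph four times (compare [6, Lemma 7]).

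From a new cover $S'$ we obtain a smaller old cover $S$ by deleting $y$ and $\bar y$, and adding $x$ if both were present. So deficiency is preserved.

Suppose the old system is exact. An old cover extends by $y$ if it contains $x$, and by $\bar y$ otherwise. Now let $S'$ be a new cover with one value per block. If $y\in S'$, then $x\in S$. If $\bar y\in S'$, then $S$ meets $C\setminus\{x\}$, so $x\notin S$ by exactness. In both cases $S'$ meets every clause once, so exactness is preserved.

Stretching each incidence between a value and a clause $g$ times, always at the clause end, gives the stated properties. ∎

In the next two proofs, exact systems give graphs with $ct_1>2$, and $d$-deficient systems give graphs with $ct_d=d$. Since $ct_d=d$ implies $ct_1=1$ by Lemma 4, this proves hardness of both problems.

**Theorem 9.** *For all $d\ge1$ and $g\ge3$, EC$(d,d)$ and EC$(2,1)$ are coNP-hard on graphs with no cycle of length at most $g$.*

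*Proof.* Take the incidence graph from Lemma 8 and attach a leaf to each block vertex. A cover together with all block vertices is a TD set.

Conversely, a TD set $D$ contains all block vertices, and its values meet every clause. If it has no value in some block, then it contains the leaf of that block. So its values extend to a cover $S$ with $|D|\ge m+|S|+r$, where $r$ is the number of clause vertices in $D$. Every component of $D$ contains a block vertex, so $\kappa(D)\le m$.

If the system is $d$-deficient, every TD set therefore has excess at least $d$. If it is exact, then $\gamma_t=2m$. A TD set with fewer than $m$ components contains a clause vertex together with two values of that clause. Then $r\ge1$, and $|S|\ge m+1$ by exactness. Hence $|D|\ge2m+2$, which shows that $ct_1>2$. ∎

**Theorem 10.** *For every $d\ge1$, EC$(d,d)$ and EC$(2,1)$ are coNP-hard on line graphs, and hence on claw-free graphs.*

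*Proof.* From a system as in Lemma 8, build a connected graph $F$ out of the following gadgets.

- The gadget of a block $B$ consists of its values and a path $bb'b''$, with $b$ adjacent to all these values.
- The gadget of a clause $C$ is a clique on a vertex $c$ and *ports* $c_x$ for $x\in C$. It also has a pendant edge $cc'$ if $|C|=3$, or a pendant path $cc'c''$ if $|C|=2$.

Join each port $c_x$ to $x$ by an edge called a *link*. Let $M$ be the number of gadgets, and let $G$ be the line graph of $F$.

A TD set $D$ of $G$ is a set of edges of $F$, each meeting another edge of $D$, whose set $X$ of ends is a vertex cover. Charge each link to its clause gadget, and every other edge to the gadget containing it. The pendant edges and the cliques force the following.

- In a block gadget, $D$ contains $bb'$ and another edge meeting it.
- If $|C|=2$, then $D$ contains $cc'$ and another edge meeting it, and $X$ contains a port.
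- If $|C|=3$, then $D$ contains some $cc_x$ and another edge meeting it, and $X$ contains two ports.

Thus each gadget is charged at least two edges of $D$ and has at least three vertices in $X$. If a clause gadget has exactly three vertices in $X$, then exactly one port $c_x$ lies outside $X$, and so $x\in X$. If a clause gadget is charged only two edges, these span three vertices. It then has exactly three vertices in $X$, and neither edge is a link.

**Claim 1.** *If a minimum cover has size $m+\delta$, then $\gamma_t(G)=2M+\delta$ and some minimum TD set has excess $\delta$.*

*Proof.* Given a minimum cover $S$, take $bb'$ and all edges $bx$ with $x\in S\cap B$, for each block $B$. For each clause $C$, choose $x\in S\cap C$ and take the edges $cc_y$ with $y\ne x$, together with $cc'$ if $|C|=2$. This is a TD set of size $2M+\delta$ with $M$ components.

Conversely, let $D$ be a TD set. A gadget charged $2+j$ edges selects values as follows.

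- A block selects all $x$ with $bx\in D$, or any one of its values if there is no such $x$. It selects at most $j+1$ values.
- A clause of size two with $j\ge1$ selects the values whose links to it lie in $D$, or any one of its values if there are none. It selects at most $j$ values.
- A clause of size three with $j\ge1$ selects any one of its values.

A clause with $j=0$ selects nothing, but contains a value $x\in X$. An edge of $D$ at $x$ is either $bx$ or a link to another clause. That clause has size two, because $x$ lies in two clauses, and it has $j\ge1$. In either case $x$ is selected. The selected values therefore form a cover of size at most $m+|D|-2M$. ◇

Claim 1 settles the deficient case. In the exact case $\gamma_t(G)=2M$. Suppose a TD set $D$ has $|D|\le2M+1$ and $\kappa(D)\le M-1$. Then $|X|\le|D|+\kappa(D)\le3M$, so $X$ has exactly three vertices in each gadget.

Its values meet every clause, and meet each block at most once. They extend to a cover of size $m$, so by exactness they meet each clause exactly once. Thus no link has both ends in $X$, and $\kappa(D)\ge M$. This contradiction shows that $ct_1(G)>2$. ∎

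## 4 Algorithms

The first tractable case follows quickly from earlier work.

**Theorem 11.** *For fixed $d$ and $t$, $ct_d$ can be computed in polynomial time on $(P_5+tK_1)$-free graphs.*

*Proof.* Every connected $P_5$-free graph with $\gamma_t\ge3$ has $ct_1=1$ [6, proof of Theorem 10]. Since $P_5$-free graphs are closed under contraction, such a graph has $ct_d=d$ whenever $\gamma_t\ge d+2$. Lemma 5 tests this condition.

If $G$ is not $P_5$-free, take an induced $P_5+jK_1$ with $j$ maximum and add a neighbour of each isolated vertex. This is a TD set of size at most $2t+3$, so Lemma 5 applies. ∎

The next lemma constructs two sets that can replace each other's dominators. This idea appears in the proof of [6, Theorem 11]; we need a general form of it. Given disjoint vertex sets $(X_i)_{i\in J}$, call a subset of their union *rainbow* if it meets each $X_i$ at most once.

**Lemma 12.** *Let $Y$ be a vertex set, and let some rainbow sets of size at most $q$ be designated as cores. An extension of a core $R$ is an independent set $S\subseteq Y\setminus R$, anticomplete to $R$, such that $R\cup S$ is rainbow. Suppose that*

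- *the union of any $q$ of the sets $X_i$ contains a core;*
- *every extension has at most $p$ vertices;*
- *$|J|\ge(p+2)(p+q)$.*

*Then some rainbow set $Z$ contains a core and dominates $X_i\cap Y$ for every $X_i$ that it meets.*

*Proof.* Let $J_1=J$. For $h=1,\dots,p+2$, choose a core $R_h$ and an extension $S_h$ inside $\bigcup_{i\in J_h}X_i$, with $|S_h|$ maximum over all such pairs. Obtain $J_{h+1}$ by deleting the indices they use. At least $q$ indices are available at each step.

We have $p\ge|S_1|\ge\dots\ge|S_{p+2}|\ge0$, so $|S_h|=|S_{h+1}|$ for some $h$. Both pairs are then optimal for $J_h$. Each of $R_h\cup S_h$ and $R_{h+1}\cup S_{h+1}$ dominates $X_i\cap Y$ for every $i\in J_h$ that it does not use, since otherwise its extension could be enlarged. Let $Z$ be their union. ∎

The decomposition in the next proof comes from [6]. Our petals are essentially the neighbourhoods of the regular cliques used there. Instead of describing almost all of a minimum TD set, we find a few petals and delete one.

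**Theorem 13.** *For fixed $d,t\ge1$, $ct_d$ can be computed in time $n^{O(d+t^2)}$ on $(P_4+tP_3)$-free graphs.*

*Proof.* If $G$ is $P_4$-free, then $\gamma_t(G)=2$ and $ct_d(G)=\infty$. Otherwise let $A$ induce $P_4+jP_3$ with $j$ maximum. Then $|A|\le3t+1$ and $A$ dominates $N[A]$. The set $C=V(G)\setminus N[A]$ has no induced $P_3$, so its components are cliques.

A *petal* is a set $N[K]$ inducing a $P_4$-free graph, where $K$ is a component of $G[C]$ that no single vertex dominates. Whenever no single vertex dominates $K$, each $b\in N(K)$ starts an induced $P_3$ whose other vertices lie in $K$. Put $L=2t+d+2$. A *flower* is a family of $L$ pairwise disjoint and anticomplete petals.

**Claim 2.** *If $W_1,\dots,W_L$ is a flower, then $G-W_L$ is connected and $ct_d(G)\le d+1$. Moreover, $ct_d(G)=d$ if and only if $ct_d(G-W_L)=d$.*

*Proof.* Write $W_i=N[K_i]$, and fix an edge $f_i\subseteq W_i$ that dominates $W_i$ and meets $N(K_i)$. Let $U=V(G)\setminus\bigcup W_i$ and $R=N(\bigcup W_i)$. Since $G$ is connected, $R\ne\emptyset$.

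A vertex $x\in R$ starts an induced $P_4$ with three vertices in some $W_i$. If it had a non-neighbour in $N(K_j)$ for $t$ other indices $j$, we would find an induced $P_4+tP_3$. So $x$ has a neighbour in all but at most $t$ of the edges $f_j$. In particular, any two vertices of $R$ have neighbours in a common $f_j$ with $j<L$. Every component of $G-W_L$ meets $R$, so this graph is connected.

Let $\mathcal S$ be the family of smallest subsets of $U$ that dominate $U\setminus R$. For $\ell\in\{L-1,L\}$, let $G_\ell=G[U\cup W_1\cup\dots\cup W_\ell]$.

A TD set $D$ of $G_\ell$ has at least two vertices in each of these $\ell$ petals, and $D\cap U$ dominates $U\setminus R$. Conversely, $S\cup f_1\cup\dots\cup f_\ell$ is a TD set for every $S\in\mathcal S$. These TD sets are therefore minimum. Moreover, every minimum TD set consists of a member of $\mathcal S$ and two vertices in each petal.

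If some $S\in\mathcal S$ meets $R$, then $S\cup f_1\cup\dots\cup f_\ell$ has a component with at least $2(\ell-t)+1\ge d+3$ vertices. Hence $ct_d(G_\ell)=d$ for both values of $\ell$. Otherwise, every minimum TD set of $G_\ell$ consists of some $S\in\mathcal S$ and $\ell$ isolated edges, and has the same excess as $S$. The possible excesses then do not depend on $\ell$. This proves the equivalence.

Finally, adding a vertex of $R$ to $S\cup f_1\cup\dots\cup f_L$ gives a TD set of size at most $\gamma_t(G)+1$ and excess at least $d+1$. So $ct_d(G)\le d+1$ by Lemma 4. ◇

**Claim 3.** *If $G$ has no flower and $ct_d(G)>d$, then*
$$\gamma_t(G)\le\beta:=3d+2\big((t+1)(4t+5)+(6t+2)+L+2t(t+1)\big).$$

*Proof.* Choose a minimum TD set $D$ with the fewest components and, subject to that, the most vertices in $C$. Its excess is less than $d$, so fewer than $3d$ of its vertices lie in components of size at least three. Call the other components *pairs*. We count them in three steps.

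*Step 1: fewer than $(t+1)(4t+5)$ pairs are not contained in $C$.* We use the following observation.

(†) If $Y\subseteq D$, $T\subseteq V(G)$ and $|Y|>|T|+|A|$, then some $c\in C$ satisfies $N(c)\cap D\subseteq Y$ and has no neighbour in $T$.

Indeed, otherwise $(D\setminus Y)\cup T\cup A$ would be a smaller TD set.

Suppose the bound fails. Form disjoint groups $0,\dots,t$, each of $4t+5$ pairs $xy$ written with $x\notin C$. Let $Y_j$ consist of the vertices $y$ of group $j$. A vertex obtained by applying (†) to $Y_j$ lies outside $D$, because the only neighbour of $y$ in $D$ is $x\notin C$.

Apply (†) to $Y_0$ and $T=\emptyset$ to obtain $c$. Take a pair $xy$ of group $0$ with $y$ adjacent to $c$. If $c$ has another neighbour $y'\in Y_0$, let $Q_0=xycy'$. Otherwise $(D\setminus\{x\})\cup\{c\}$ is not a TD set, by the choice of $D$. So some vertex $z$ is nonadjacent to $c$ and satisfies $N(z)\cap D=\{x\}$, and we let $Q_0=zxyc$. In both cases $Q_0$ is an induced $P_4$.

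For $j=1,\dots,t$, apply (†) to $Y_j$ and $T=V(Q_0)\cup\{c_1,\dots,c_{j-1}\}$ to obtain $c_j$. Together with a pair of group $j$, it induces a path $Q_j$ on three vertices.

For $0\le j\le t$, all neighbours in $D$ of the vertices of $Q_j$ lie in group $j$. So the paths are disjoint, and an edge between two of them would have both ends outside $D$. The choice of the $c_j$ excludes such edges. We have found an induced $P_4+tP_3$, a contradiction.

*Step 2: discarding at most $6t+2$ further pairs.* The remaining pairs $e_i$ lie in distinct components $K_i$ of $G[C]$. Put $W_i=N[K_i]$. Call $\{i\}$ *bad* if one vertex dominates $K_i$. For $i\ne j$, call $\{i,j\}$ *bad* if $W_i\cap W_j\ne\emptyset$. In that case a common vertex and a neighbour of it in each clique dominate $K_i\cup K_j$.

Once $A$ is added to $D$, the pairs of a bad set can thus be replaced by one vertex fewer. Since $D$ is minimum, a maximal family of disjoint bad sets has at most $|A|$ members. Discard their indices. No bad set remains.

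*Step 3: the remaining pairs.* We cannot replace some pairs $e_i$ by edges $f_i\subseteq W_i$ that together dominate the corresponding sets $W_i$, with two of the $f_i$ joined by an edge. This would give a minimum TD set with fewer components.

If an edge joined two petals $W_i$ and $W_j$, dominating edges through its ends would give such a replacement. So the petals among the $W_i$ are pairwise anticomplete, and there are fewer than $L$ of them.

Every other $W_i$ contains an induced $P_4$. For these indices put $X_i=N(K_i)$, let $Y=V(G)$, and take the rainbow edges as cores. Among any $t+1$ of these sets $W_i$, two are joined by an edge, and that edge is a core.

A core, together with a neighbour of each end in the corresponding clique, induces a $P_4$. Each vertex of an extension starts an induced $P_3$ into its own clique. All these paths are pairwise anticomplete, so an extension has at most $t-1$ vertices.

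If there were at least $2t(t+1)$ such indices, Lemma 12 would apply with $p=t-1$ and $q=t+1$. Pairing each vertex of the resulting set $Z$ with a neighbour in its clique would give a forbidden replacement. Adding the bounds from the three steps proves the claim. ◇

The algorithm computes $A$ and searches for a flower in time $n^{O(L)}$.

1. If it finds one, it recurses on $G-W_L$. It returns $d$ if the recursive answer is $d$, and $d+1$ otherwise.
2. If there is none, it tests whether $\gamma_t(G)\le\beta$. If so, it computes $ct_d(G)$ by Lemma 5. If not, it returns $d$.

Claims 2 and 3 prove correctness. There are fewer than $n$ recursive calls, and $\beta=O(d+t^2)$. ∎

We now turn to EC$(2,1)$. Call $G$ *resistant* if $ct_1(G)=3$. By Lemma 5, the No-instances are the resistant graphs and the graphs with $\gamma_t=2$.

Let $G$ be resistant. By Lemma 4, every TD set of size at most $\gamma_t(G)+1$ has excess at most one, so it contains no connected set of four vertices. Fix a minimum TD set $D$. Its excess is zero, so its components are edges $e_1,\dots,e_m$ with $m\ge2$. No vertex has neighbours in two of these edges, since adding it to $D$ would create a large component; this was observed in [3]. Hence the *cells* $W_i=N[e_i]$ partition $V(G)$.

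Write $W_I=\bigcup_{i\in I}W_i$. Let $X_i$ be the set of vertices outside $e_i$ with exactly one neighbour in $e_i$.

**Lemma 14.** *Let $G$ be resistant, let $I\subseteq[m]$, and let $a\notin W_I$.*

*(i) For $i\in I$, let $T_i\subseteq W_i$ have at most two vertices, and put $T=\bigcup T_i$. If $a$ has a neighbour in $T$, then $T\cup\{a\}$ does not dominate $W_I$.*

*(ii) For $i\in I$, let $z_i\in W_i\setminus e_i$, and write $e_i=u_iv_i$ with $u_i$ adjacent to $z_i$. Suppose $a$ has a neighbour in $Z=\{z_i:i\in I\}$. Then for some $i\in I$ there is a vertex $y\in X_i\cap N(v_i)$ with no neighbour in $Z\cup\{a\}$.*

*(iii) If $z\in W_i$ has a neighbour $b\notin W_i$, there is an induced path $bzrr'$ with $r,r'\in e_i\cup X_i$. Moreover, every $X_i$ is nonempty.*

*Proof.* (i) Let $a\in W_h$. It has a neighbour outside $W_h$, so $a\notin e_h$. The set $(D\setminus\bigcup_{i\in I}e_i)\cup T\cup\{a\}$ has at most $\gamma_t(G)+1$ vertices. It contains a connected set of four vertices, formed by $e_h$, $a$ and a neighbour of $a$ in $T$. So it is not a TD set, although it dominates every vertex outside $W_I$.

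(ii) Apply (i) with $T_i=\{u_i,z_i\}$.

(iii) Write $e_i=u_iv_i$ with $u_i$ adjacent to $z$. If $z\in X_i$, take $bzu_iv_i$. Otherwise take $bzv_iy$, with $y\in X_i$ given by (ii). Since $G$ is connected, every cell contains such a vertex $z$, and so $X_i\ne\emptyset$. ∎

**Theorem 15.** *EC$(2,1)$ is polynomial-time solvable on $P_8$-free graphs.*

*Proof.* For an edge $e$ of any graph, the *interior* $\operatorname{Int}(e)$ consists of the vertices of $N[e]$ with no neighbour outside $N[e]$. We use two properties of edges, both testable in polynomial time.

- The edge $e$ is *closed* if every vertex with exactly one neighbour in $e$ lies in $\operatorname{Int}(e)$.
- The edge $e$ is *rigid* if every set of at most two vertices of $N[e]$ that dominates $\operatorname{Int}(e)$ is contained in $\operatorname{Int}(e)$. Such a set then dominates itself, so it is an edge.

In Claims 4–8, $G$ is resistant and $P_8$-free. We call $W_i$ closed or rigid if $e_i$ is, and put $\partial_i=W_i\setminus\operatorname{Int}(e_i)$. The aim is to recognise all but 18 cells without knowing $D$.

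**Claim 4.** *Let $w,w'$ be nonadjacent vertices in different closed cells. Let $\Gamma$ be a connected set that avoids both cells and contains neighbours of both vertices. Then $\Gamma$ contains a common neighbour of $w$ and $w'$.*

*Proof.* Otherwise a shortest path from $w$ to $w'$ through $\Gamma$ has at least four vertices. Lemma 14(iii) extends it at each end by two vertices in the interior of the corresponding cell. The result is an induced path on at least eight vertices. ◇

**Claim 5.** *There are two cells, called hubs, such that deleting any collection of other cells leaves $G$ connected.*

*Proof.* Consider the connected graph on the cells in which two cells are adjacent if an edge joins them. Suppose $W_1,W_2,W_3,W_4$ induce a path in it. A shortest path from $W_1$ to $W_4$ within these cells has at least four vertices. Among its vertices outside $W_1$, only the first has a neighbour in $W_1$, and symmetrically for $W_4$. Lemma 14(iii) extends it to an induced path on at least eight vertices, a contradiction.

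So the graph of cells is $P_4$-free. The ends of a dominating edge of this graph are the required hubs. ◇

**Claim 6.** *At most three non-hub cells are not closed.*

*Proof.* Let $W_i,W_j$ be distinct non-hub cells. The set $\Gamma=V(G)\setminus(W_i\cup W_j)$ is connected. Suppose $x\in X_i$ and $x'\in X_j$ both have neighbours in $\Gamma$. Name the ends of $e_i,e_j$ so that $xu_i$ and $x'u_j$ are edges.

Suppose first that $x$ and $x'$ are nonadjacent. A shortest path between them through $\Gamma$ extends by $e_i$ and $e_j$ to an induced path, which must have the form $v_iu_ixax'u_jv_j$. Lemma 14(ii), applied to $\{x,x'\}$ and $a$, extends this to an induced $P_8$. Hence any two such vertices $x,x'$ are adjacent.

By Lemma 14(ii), applied to each cell separately, there are $y\in X_i\cap N(v_i)$ and $y'\in X_j\cap N(v_j)$ with no neighbour in $\{x,x'\}$. By the previous paragraph, neither has a neighbour in $\Gamma$. If $y$ and $y'$ are nonadjacent, then $yv_iu_ixx'u_jv_jy'$ is an induced $P_8$. Otherwise $axu_iv_iyy'v_ju_j$ is one, for any $a\in N(x)\cap\Gamma$. Thus $X_i$ and $X_j$ cannot both have neighbours in $\Gamma$.

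For each non-hub cell $W_i$ that is not closed, choose $f(i)\ne i$ such that $X_i$ has a neighbour in $W_{f(i)}$. Any two such indices satisfy $f(i)=j$ or $f(j)=i$. Their number $s$ therefore satisfies $\binom s2\le s$, so $s\le3$. ◇

**Claim 7.** *At most 13 closed non-hub cells are not rigid.*

*Proof.* Suppose there are 14. In each, choose a set $T_i\subseteq W_i$ of at most two vertices that dominates $\operatorname{Int}(e_i)$ and contains a vertex $z_i\in\partial_i$. Split these cells into two groups of seven.

For one of the groups $I$, every vertex of $\bigcup_{i\in I}\partial_i$ has a neighbour outside $W_I$. Otherwise take a counterexample from each group. These two vertices are nonadjacent and have no common neighbour. This contradicts Claim 4, with $\Gamma$ the complement of their two cells. We may take $I=[7]$. Put $O=V(G)\setminus W_I$, which is connected, and $w=z_1$.

For each $y\in\partial_2\cup\dots\cup\partial_7$ nonadjacent to $w$, let $C(y)=N(w)\cap N(y)\cap O$. This set is nonempty by Claim 4.

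If two such vertices $y,y'$ lie in different cells, then $C(y)$ and $C(y')$ are comparable by inclusion. Indeed, suppose $a\in C(y)\setminus C(y')$ and $a'\in C(y')\setminus C(y)$. If $y$ and $y'$ are nonadjacent, they contradict Claim 4 with $\Gamma=\{a,w,a'\}$. Otherwise $w$ and $y'$ contradict it with $\Gamma=\{a,y\}$.

Choose $y$ with $|C(y)|$ minimum, say $y\in\partial_2$, and take $a\in C(y)$. If no such $y$ exists, take any $a\in N(w)\cap O$. In either case the edge $wa$ dominates $\partial_3\cup\dots\cup\partial_7$. After renaming, we may write this edge as $bb'$ with $b$ adjacent to $z_3,z_4,z_5$.

Apply Lemma 14(i) to $T_3,T_4,T_5$ and $b$. The undominated vertex lies in no interior, so by symmetry there is $x\in\partial_3$ nonadjacent to $b,z_4,z_5$. It is adjacent to $b'$. Claim 4 with $\Gamma=\{b,b'\}$ now shows that $b'$ is adjacent to $z_4$ and $z_5$.

Apply Lemma 14(i) to $T_4,T_5$ and $b'$. By symmetry there is $x'\in\partial_4$ nonadjacent to $b'$ and $z_5$. It is adjacent to $b$. Claim 4 with $\Gamma=\{b,b'\}$ forces the edge $xx'$. But then $z_5$ and $x'$ contradict Claim 4 with $\Gamma=\{b',x\}$. ◇

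**Claim 8.** *If $e$ is any closed and rigid edge of $G$, then $N[e]$ is a cell.*

*Proof.* Suppose first that $e=xy$ with $x\in W_i$ and $y\notin W_i$. Write $e_i=u_iv_i$ with $u_i$ adjacent to $x$. Neither end of $e_i$ is adjacent to $y$. Since $e$ is closed, $u_i\in\operatorname{Int}(e)$. Hence $v_i$ is adjacent to $x$, and $v_i\in\operatorname{Int}(e)$ as well. So $e$ dominates $W_i$, contrary to Lemma 14(i) with $T_i=\{x\}$ and $a=y$.

Thus $e\subseteq W_i$ for some $i$. A vertex of another cell $W_j$ has a neighbour in $e_j$, and $e_j$ avoids $N[e]$. Hence $\operatorname{Int}(e)\subseteq W_i$, and $e_i\cap N[e]$ dominates $\operatorname{Int}(e)$. Rigidity gives $e_i\subseteq\operatorname{Int}(e)$, so $e$ dominates $W_i$. By Lemma 14(i) with $T_i=e$, the edge $e$ has no neighbour outside $W_i$. ◇

We can now give the algorithm. Let $G$ be any connected $P_8$-free graph. If $\gamma_t(G)=2$, answer No. Otherwise list the distinct sets $U_1,\dots,U_r$ of the form $N[e]$ with $e$ closed and rigid. Choose such an edge $f_i$ for each $U_i$, and put $D_0=\bigcup f_i$.

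If $G$ is resistant, Claims 5–8 show that the $U_i$ are cells and that at most $2+3+13=18$ cells are missing from the list. In that case the $U_i$ are disjoint and $\gamma_t(G)\le2r+36$. So if two of the $U_i$ intersect, answer Yes.

Otherwise consider any TD set $D'$ with $|D'|\le2r+37$. The set $D'\cap U_i$ dominates $\operatorname{Int}(f_i)$, so by rigidity it has at least two vertices. If it has exactly two, it is an edge in $\operatorname{Int}(f_i)$ and hence a component of $D'$. Replacing it by $f_i$ preserves total domination, size and number of components.

After all these replacements, $D'\cap U_i=f_i$ for all but at most 37 indices. The symmetric difference of $D'$ and $D_0$ then has at most $5\cdot37=185$ vertices.

List all TD sets within this distance of $D_0$. If none has size at most $2r+36$, then $G$ is not resistant, and we answer Yes. Otherwise the list determines $\gamma_t(G)$, and also the least number of components of a TD set of size at most $\gamma_t(G)+1$. Lemma 4 gives the answer. ∎

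For the final step we follow the strategy used in [3] for $(P_6+tP_3)$-free graphs: we bound $\gamma_t$ on resistant graphs that contain the long path.

**Theorem 16.** *For every fixed $t$, EC$(2,1)$ is polynomial-time solvable on $(P_8+tP_3)$-free graphs.*

*Proof.* By Theorem 15, we may assume that $G$ contains an induced $P_8$, so $t\ge1$. It suffices to bound $\gamma_t(G)$ in terms of $t$ when $G$ is resistant. We can then answer Yes above the bound and use Lemma 5 otherwise.

Let $G$ be resistant, and let $A$ induce $P_8+jP_3$ with $j$ maximum. Then $|A|\le3t+5$ and $G-N[A]$ is $P_3$-free. Let $J$ index the cells disjoint from $A$, so that $\gamma_t(G)\le2|A|+2|J|$.

For $i\in J$, the edge $e_i$ avoids $N[A]$. Each vertex of $X_i$ induces a $P_3$ with $e_i$, and so has a neighbour in $A$. We use rainbow sets with respect to $(X_i)_{i\in J}$. Lemma 14(ii) gives the following.

(‡) If $Z$ is rainbow and $a\in A$ has a neighbour in $Z$, then $Z\cup\{a\}$ fails to dominate some $X_i$ that meets $Z$.

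Put $M=6t^2$ and $p_0=M|A|$. Suppose for a contradiction that $|J|\ge(p_0+2)(p_0+1)$.

If every independent rainbow set has at most $p_0$ vertices, apply Lemma 12 with $Y=V(G)$, $p=p_0$, $q=1$ and all singletons as cores. The resulting set $Z$ contradicts (‡).

Hence there is an independent rainbow set of $M$ vertices with a common neighbour $a\in A$. Apply Lemma 14(ii) to this set and $a$. Give the number $M$ to the cell it returns, remove that cell, and repeat, numbering downwards. For each $i\in[M]$ we obtain vertices
$$\sigma_i\in X_i\cap N(u_i)\qquad\text{and}\qquad\tau_i\in X_i\cap N(v_i).$$
The $\sigma_i$ are pairwise nonadjacent and adjacent to $a$, and $\tau_i$ has no neighbour in $\{a,\sigma_1,\dots,\sigma_i\}$.

Now restrict to $X_1,\dots,X_M$ and let $Y=V(G)\setminus N(a)$. Take as cores the sets
$$R=\{\sigma_{i_1},\dots,\sigma_{i_t},\tau_j,\tau_l\},\qquad i_1<\dots<i_t<j<l.$$

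**Claim 9.** *Every extension $S$ of a core $R$ has at most $2t-2$ vertices.*

*Proof.* No $y\in S$ is adjacent to both $\sigma_j$ and $\sigma_l$. Otherwise the path $\tau_lv_lu_l\sigma_ly\sigma_ju_jv_j$ and the paths $\sigma_iu_iv_i$ with $i\in\{i_1,\dots,i_t\}$ would induce $P_8+tP_3$.

So every $y\in S$ is anticomplete to at least one of the two induced paths
$$\tau_hv_hu_h\sigma_h\,a\,\sigma_{i_1}u_{i_1}v_{i_1},\qquad h\in\{j,l\}.$$
If $|S|\ge2t-1$, then $t$ vertices of $S$ are anticomplete to the same path. Each induces a $P_3$ with the edge $e_i$ of its own cell. These $t$ cells are distinct and avoid the path, so we obtain an induced $P_8+tP_3$. ◇

Lemma 12 applies with $p=2t-2$ and $q=t+2$, since $(p+2)(p+q)=M$. The resulting set $Z$ contains a core, and hence a neighbour of $a$. It dominates $X_i\setminus N(a)$ whenever it meets $X_i$. This contradicts (‡), so $|J|$ is bounded as required. ∎

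## 5 Proof of Theorem 3

If $H$ contains a cycle, both hardness statements follow from Theorem 9. If $H$ is a forest with a vertex of degree at least three, then it contains an induced claw, and both follow from Theorem 10. So let $H$ be a disjoint union of paths.

(a) If $H$ contains an induced $P_6$, $P_5+P_2$ or $2P_4$, apply Theorem 6. Suppose it contains none of them. If some component is a $P_5$, then all other components are single vertices, and Theorem 11 applies. Otherwise every component has at most four vertices, and at most one has exactly four. Then $H\subseteq_i P_4+tP_3$ for some $t\ge1$, and Theorem 13 applies.

(b) If $H$ contains an induced $2P_4$, apply Theorem 7. Otherwise at most one component has more than three vertices. That component has at most eight vertices, since $2P_4\subseteq_i P_9$. Thus $H\subseteq_i P_8+tP_3$ for some $t$, and Theorem 16 applies. ∎

## 6 Conclusion

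For every fixed threshold $d$, the complexity of computing $ct_d$ on $H$-free graphs has the same boundary as EC$(1,1)$. For $d=1$, every fixed budget is now classified, and the boundary moves when a second contraction is allowed.

By Lemmas 4 and 5, EC$(k,d)$ is polynomial-time solvable on all graphs unless $d\le k<d+2\lceil d/2\rceil$. It remains to classify the individual pairs in this range with $k>d\ge2$, for which Theorem 3(a) supplies only tractable cases. It would also be interesting to obtain analogues of Theorem 3(a) for domination and semitotal domination.
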